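\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\B}{\mathbb{B}}

\begin{document}

\title[Short proofs of uniqueness]{Short proofs of uniqueness for positive harmonic functions with a nonlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Cai's uniqueness theorems for positive harmonic functions satisfying $\partial_\nu u+\lambda u=u^q$ on a strictly convex boundary. Adding a suitable constant to $u$ reduces every exponent $q$ to a single endpoint exponent.

Under nonnegative Ricci curvature, one divergence identity with no free parameter then gives Cai's theorem, for a larger range of $\lambda$. On warped products over the sphere, the maximum principle replaces the P-function computations and proves Wang's conjecture for this class in its whole range.
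\end{abstract}
\maketitle

\section{Introduction}

Throughout, $(M^n,g)$ is a compact connected Riemannian manifold with boundary, $n\geq3$, with outer unit normal $\nu$ and second fundamental form $\Pi$. We study positive solutions $u\in C^\infty(M)$ of
\begin{equation}\label{main}
\Delta u=0\ \text{ in }M,\qquad \partial_\nu u+\lambda u=u^q\ \text{ on }\partial M.
\end{equation}
Wang formulated the following boundary analogue of a theorem of Bidaut-V\'eron and V\'eron \cite{BVV91}.

\begin{conjecture}[Wang, \cite{Wan21}]\label{conj}
Suppose $\Ric\geq0$, $\Pi\geq1$, $1<q\leq\frac n{n-2}$ and $0<\lambda\leq\frac1{q-1}$. A positive solution of \eqref{main} can be nonconstant only when $M$ is isometric to the closed unit ball $\B^n$, $q=\frac n{n-2}$, $\lambda=\frac{n-2}2$ and
\begin{equation}\label{bubble}
u(x)=\left(\frac{n-2}2\,\frac{1-|a|^2}{1-2\langle a,x\rangle+|a|^2|x|^2}\right)^{\frac{n-2}2},\qquad |a|<1.
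\end{equation}
\end{conjecture}

Guo, Hang and Wang \cite{GHW21} proved this for nonnegative sectional curvature, $n\leq8$ and $q\leq\frac{4n}{5n-9}$. In general the conjecture is false, as Jiang and Sun \cite{JS26} showed. Some of their examples are Euclidean domains, and others come from the counterexamples to Escobar's Steklov conjecture in \cite{SWW26,GH26}. Under the Ricci hypothesis there is the following positive result. Put
\[
p_n=\frac{n+1+\sqrt{(5n-1)(n-1)}}{4(n-2)},\qquad k(q)=\frac{2q(2q+1)}{6q+1}.
\]

\begin{theorem}[Cai, {\cite[Theorem 2]{Cai}}]\label{CaiRic}
If $\Ric\geq0$ and $\Pi\geq1$, every positive solution of \eqref{main} is constant in each of these cases:
\begin{enumerate}
\item $3\leq n\leq7$, $1<q\leq\frac{3n}{4(n-2)}$ and $0<\lambda\leq\min\{\frac1{2(q-1)},\frac{3(n-1)}{2q}\}$;
\item $3\leq n\leq9$, $1<q\leq p_n$ and $0<\lambda\leq\min\{\frac1{2(q-1)},\frac{n-1}{k(q)}\}$.
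\end{enumerate}
\end{theorem}

We obtain both cases from one statement, whose proof takes about a page.

\begin{theorem}\label{Ric}
Suppose $3\leq n\leq9$, $\Ric\geq0$ and $\Pi\geq1$. Every positive solution of \eqref{main} is constant if
\[
1<q\leq p_n,\qquad 0<\lambda\leq\frac{\kappa_n}{q-1},\qquad\text{where }\ \kappa_n=\min\left\{\frac12,\frac{(n-1)(p_n-1)}{k(p_n)}\right\}.
\]
\end{theorem}

\begin{remark}\label{table}
The truncated values below show that $\kappa_n=\frac12$ for $n\leq7$.
\[
\begin{array}{c|ccccccc}
n&3&4&5&6&7&8&9\\\hline
p_n&2.322&1.568&1.316&1.190&1.114&1.063&1.027\\
(n-1)(p_n-1)/k(p_n)&1.50&1.36&1.17&0.96&0.73&0.49&0.24
\end{array}
\]
The admissible range of $\lambda$ grows without bound as $q\to1$, whereas in Theorem \ref{CaiRic} it stays bounded.
\end{remark}

\begin{remark}
According to \cite{Cai}, Shouman independently obtained nearly the same statement as Theorem \ref{CaiRic}. We have not seen that paper.
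\end{remark}

We turn to symmetric manifolds. On $\B^n$, Conjecture \ref{conj} was proved by Escobar \cite{Esc90} for $(q,\lambda)=(\frac n{n-2},\frac{n-2}2)$, by Guo and Wang \cite{GW20} for subcritical $q$ and $\lambda<\frac{n-2}2$, and by Gu and Li \cite{GL25} in full. Cai then considered smooth warped products
\begin{equation}\label{warp}
(M,g)=\bigl([0,R]\times\mathbb S^{n-1},\ dr^2+\rho(r)^2g_{\mathbb S^{n-1}}\bigr),
\end{equation}
where $\rho>0$ on $(0,R]$, $\rho'(0)=1$, and $\rho$ and its derivatives of even order vanish at $0$. Here $\Pi=\rho'(R)/\rho(R)$.

\begin{theorem}[Cai, {\cite[Theorem 4]{Cai}}]\label{CaiWarp}
The conclusion of Conjecture \ref{conj} holds on \eqref{warp} if $\Ric\geq0$, $\Pi\geq1$, $\rho'(R)>\frac{n-2}{n-1}$ and
\[
1<q\leq\frac{2(n-1)\rho'(R)-(n-2)}{n-2},\qquad 0<\lambda\leq\frac{C(n,q,\rho'(R))}{q-1},
\]
for a certain explicit constant $C(n,q,\rho'(R))\leq1$.
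\end{theorem}

The simpler argument given here needs none of the extra restrictions.

\begin{theorem}\label{Warp}
The conclusion of Conjecture \ref{conj} holds on \eqref{warp} if $\Scal\geq0$, $\Pi\geq1$, $1<q\leq\frac n{n-2}$ and $0<\lambda\leq\frac1{q-1}$.
\end{theorem}

\begin{remark}\label{contains}
If $\Ric\geq0$, then $\rho''\leq0$ and so $\rho'(R)\leq1$. The exponents in Theorem \ref{CaiWarp} are therefore at most $\frac n{n-2}$, and Theorem \ref{Warp} contains Theorem \ref{CaiWarp}. It also contains the theorem of Gu and Li, and it gives the sharp range of $\lambda$ in all dimensions, a possibility raised in \cite[Section 3]{Cai}.
\end{remark}

Both proofs begin by adding a constant to the solution. For any $p\geq q$, a translate $w$ of a multiple of $u$ satisfies a boundary condition $\partial_\nu w=G(w)$ with
\[
G'(w)-p\,\frac{G(w)}w\leq(q-1)\lambda.
\]
This is the only property of the nonlinearity that matters, so each theorem has to be proved for just one exponent $p$. We have not found this reduction in the literature. Conditions that compare a nonlinearity with a fixed power in this way appear in \cite{GS81,BL06}.

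For Theorem \ref{Ric} we take $p=p_n$. One vector field then replaces the change of unknown, the two integral identities and the two choices of three parameters in \cite{Cai}. The method is still the Bochner method of \cite{BVV91,GHW21,Cai}, and our vector field corresponds to Cai's choice at the endpoint of case (2).

For Theorem \ref{Warp} we take $p=\frac n{n-2}$ and use a form of the method of moving spheres \cite{LZ95}. It is organized around a two-point modulus of continuity, in the spirit of \cite{AC13}. The warping enters only through a positive operator that commutes with rotations, and any such operator preserves the modulus. The proof uses no P-function, Pohozaev identity or weight function, and it does not rely on the known results for the ball.

Cai's classification of minimizers \cite[Theorem 5]{Cai} becomes a corollary, again in a larger range.

\begin{theorem}\label{Min}
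Under the hypotheses of Theorem \ref{Warp}, every smooth minimizer of
\[
Q(u)=\frac{\int_M|\nabla u|^2+\lambda\int_{\partial M}u^2}{\left(\int_{\partial M}|u|^{q+1}\right)^{2/(q+1)}}
\]
is constant, except that for $M=\B^n$, $q=\frac n{n-2}$, $\lambda=\frac{n-2}2$ it may be a multiple of \eqref{bubble}.
\end{theorem}

Section \ref{s2} contains the translation lemma and the proofs of Theorems \ref{Ric} and \ref{CaiRic}. Section \ref{s3} treats warped products, and Section \ref{s4} treats minimizers.

\section{The proof of Theorem \ref{Ric}}\label{s2}

\begin{lemma}\label{shift}
Let $u$ be a positive solution of \eqref{main}, let $p\geq q>1$, and put
\[
\kappa=(q-1)\lambda,\qquad t=\frac pq-1,\qquad w=\lambda^{-\frac1{q-1}}u+t.
\]
Then $w>t\geq0$ is harmonic, and $\partial_\nu w=G(w):=\lambda\bigl((w-t)^q-(w-t)\bigr)$. On $(t,\infty)$ the function $G$ has these properties:
\begin{enumerate}
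\item[(a)] $G'(w)-pG(w)/w\leq\kappa$.
\item[(b)] For $h\geq\kappa$, the function $m_h(w)=w^{-p}\bigl(G(w)+\frac h{p-1}w\bigr)$ is positive and nonincreasing. It is strictly decreasing unless $q=p$ and $h=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary condition follows by substitution. Write $z=w-t$. Since $p=q(1+t)$,
\[
G'-\frac{pG}w=\kappa+\lambda q\,(z^{q-1}-1)\Bigl(1-\frac{(1+t)z}w\Bigr)
=\kappa-\frac{\lambda qt}w\,(z^{q-1}-1)(z-1).
\]
This proves (a), with strict inequality if $t>0$ and $z\neq1$. The monotonicity in (b) follows from $m_h'=w^{-p}(G'-pG/w-h)$. Finally, $m_h>0$ for $z\geq1$, and hence everywhere by monotonicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ric}]
Apply Lemma \ref{shift} with $p=p_n$. Write $k=k(p)$ and $\gamma=k-2p$, and set
\[
X=w^\gamma\Bigl(\nabla_{\nabla w}\nabla w-k\,\frac{|\nabla w|^2}w\nabla w\Bigr).
\]

\textbf{Step 1: the divergence is nonnegative.} Since $w$ is harmonic, Bochner's formula gives
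\[
w^{-\gamma}\dv X=|\nabla^2w|^2-(k+2p)\frac{\nabla^2w(\nabla w,\nabla w)}w+k(2p+1-k)\frac{|\nabla w|^4}{w^2}+\Ric(\nabla w,\nabla w).
\]
We have $k+2p=\frac{4p(4p+1)}{6p+1}$ and $2p+1-k=\frac{(2p+1)(4p+1)}{6p+1}$. So the relation
\[
(n-1)(k+2p)^2=4nk(2p+1-k)
\]
is equivalent to $4(n-2)p^2-2(n+1)p-n=0$, which holds for $p=p_n$. The tensor $A=w^{-1}\bigl(dw\otimes dw-\frac1n|\nabla w|^2g\bigr)$ satisfies $|A|^2=\frac{n-1}nw^{-2}|\nabla w|^4$ and $\langle\nabla^2w,A\rangle=w^{-1}\nabla^2w(\nabla w,\nabla w)$. Therefore
\begin{equation}\label{square}
\dv X=w^\gamma\Bigl(\bigl|\nabla^2w-(p+\tfrac k2)A\bigr|^2+\Ric(\nabla w,\nabla w)\Bigr)\geq0.
\end{equation}

\textbf{Step 2: the flux is nonpositive.} Let $f=w|_{\partial M}$ and $H=\operatorname{tr}\Pi\geq n-1$, and write $G$ for $G(f)$. Derivatives of $f$ are taken on $\partial M$. There $\nabla w=\nabla f+G\nu$, and
\[
\nabla^2w(\nabla f,\nu)=G'|\nabla f|^2-\Pi(\nabla f,\nabla f),\qquad \nabla^2w(\nu,\nu)=-\Delta f-HG.
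\]
Hence
\[
\langle X,\nu\rangle=f^\gamma\Bigl[G'|\nabla f|^2-\Pi(\nabla f,\nabla f)-G\Delta f-HG^2-\frac{kG}f\bigl(|\nabla f|^2+G^2\bigr)\Bigr].
\]
Integration by parts gives $-\int_{\partial M}f^\gamma G\Delta f=\int_{\partial M}f^\gamma(G'+\gamma G/f)|\nabla f|^2$. By \eqref{square} and $\gamma-k=-2p$,
\[
0\leq\int_{\partial M}f^\gamma\Bigl[2\Bigl(G'-\frac{pG}f\Bigr)|\nabla f|^2-\Pi(\nabla f,\nabla f)\Bigr]-\int_{\partial M}f^\gamma\Bigl(H+\frac{kG}f\Bigr)G^2.
\]
The first integrand is nonpositive, by Lemma \ref{shift}(a) and $\kappa\leq\frac12$. Since $m_\kappa>0$ and $\kappa\leq\kappa_n$,
\[
H+\frac{kG}f>n-1-\frac{k\kappa}{p-1}\geq0.
\]
Thus $\partial_\nu w=G\equiv0$, and the harmonic function $w$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CaiRic}]
In case (1), $\kappa_n=\frac12$ by Remark \ref{table}, and $\frac{3n}{4(n-2)}\leq p_n$ because $(2n-1)^2\leq(5n-1)(n-1)$. In case (2), the function $\frac{q-1}{k(q)}=\frac{q-1}{2q}\cdot\frac{6q+1}{2q+1}$ is increasing for $q>1$, so $(q-1)\lambda\leq\kappa_n$. Theorem \ref{Ric} applies in both cases.
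\end{proof}

\section{The conjecture on warped products}\label{s3}

In this section $p=\frac n{n-2}$ and $\alpha=\frac{n-2}2$, so that $\alpha=\frac1{p-1}$ and $\alpha p=\alpha+1$. We write $S=\partial\B^n$ and $s=|x|$.

We recall the standard M\"obius transformations of $\B^n$. For $|\xi|<1$, let
\[
T_\xi(x)=\frac{(1-|\xi|^2)x+(1+2\langle\xi,x\rangle+|x|^2)\xi}{1+2\langle\xi,x\rangle+|\xi|^2|x|^2},\qquad
J_\xi(x)=\frac{1-|\xi|^2}{1+2\langle\xi,x\rangle+|\xi|^2|x|^2}.
\]
Then $T_\xi^{-1}=T_{-\xi}$ and $|T_\xi x-T_\xi x'|^2=J_\xi(x)J_\xi(x')|x-x'|^2$. If $F$ is harmonic, so is $F_\xi:=J_\xi^\alpha\,F\circ T_\xi$. Since $\partial_s\log J_\xi=J_\xi-1$ on $S$,
\begin{equation}\label{cov}
(\partial_s+\alpha)F_\xi=J_\xi^{\alpha+1}\,\bigl((\partial_s+\alpha)F\bigr)\circ T_\xi\quad\text{on }S.
\end{equation}

The next lemma is Hopf's lemma for odd functions, in a form that also covers points of the equator. Raising the dimension by two is a classical device; see \cite{Wei53}.

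\begin{lemma}\label{hopf}
Let $E\in C^\infty(\B^n)$ be even in $x_1$, with $x_1E$ harmonic and $E\geq0$ on $S$. If $E(x_0)=0$ and $\partial_sE(x_0)\geq0$ at some $x_0\in S$, then $E\equiv0$.
\end{lemma}

\begin{proof}
For $z\in\mathbb R^3$ put $\hat E(z,x_2,\dots,x_n)=E(|z|,x_2,\dots,x_n)$. This is a $C^2$ function on $\B^{n+2}$, and $\Delta\hat E=\Delta E+\frac2{x_1}\partial_1E=\frac1{x_1}\Delta(x_1E)=0$. Apply the maximum principle and Hopf's lemma to $\hat E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Warp}]
Apply Lemma \ref{shift} with $h=\rho'(R)/\rho(R)\geq1\geq\kappa$, and write $m=m_h$ and $f=w|_{\partial M}$. Suppose that $u$, and hence $f$, is not constant.

\textbf{Step 1: passage to the flat ball.} The coordinate $s=\exp\bigl(-\int_r^R\rho^{-1}\bigr)$ identifies $M$ with $\B^n$. The identification is smooth at the center, because $\frac1\rho-\frac1r$ is a smooth odd function of $r$. With $g_0$ the Euclidean metric,
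\[
g=\rho(R)^2\psi^{\frac4{n-2}}g_0,\qquad \psi=\Bigl(\frac\rho{\rho(R)s}\Bigr)^\alpha.
\]
On $S$ we have $\psi=1$, $\partial_s=\rho(R)\partial_\nu$ and $\partial_s\psi=\alpha(\rho'(R)-1)$. By the covariance of the conformal Laplacian, every $g$-harmonic function $v$ satisfies
\[
-\Delta_{g_0}(\psi v)=V\psi v,\qquad V=\frac{n-2}{4(n-1)}\frac{\rho^2}{s^2}\Scal_g\geq0.
\]

For $\varphi\in C^\infty(S)$, let $v^\varphi$ and $F^\varphi$ be its harmonic extensions for $g$ and $g_0$, and define
\[
K\varphi=\partial_s(F^\varphi-\psi v^\varphi)|_S.
\]
The operator $K$ is linear and commutes with rotations. If $\varphi\geq0$, then $\psi v^\varphi-F^\varphi$ is superharmonic and vanishes on $S$, so $K\varphi\geq0$. If $\varphi>0$ and $V\not\equiv0$, Hopf's lemma gives $K\varphi>0$ everywhere.

Since $v^f=w$, the function $F=F^f$ satisfies
\begin{equation}\label{flat}
(\partial_s+\alpha)F=\rho(R)\bigl(G(f)+\alpha hf\bigr)+Kf=\rho(R)f^pm(f)+Kf\quad\text{on }S.
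\end{equation}

\textbf{Step 2: the best modulus of continuity.} For $b\geq0$ put $\omega_b(\ell)=\exp\bigl(2\alpha\operatorname{arsinh}\frac{b\ell}2\bigr)$, and consider the condition
\begin{equation}\label{mod}
f(y)\leq\omega_b(|y-y'|)\,f(y')\qquad\text{for all }y,y'\in S.
\end{equation}
It holds for large $b$, because $\log f$ is Lipschitz and $\log\omega_b(\ell)\geq\alpha\ell\operatorname{arsinh}b$ on $[0,2]$. It fails for $b=0$. Let $b>0$ be the least value for which it holds.

\emph{The function $Kf$ also satisfies \eqref{mod}.} Given $y,y'$, let $O$ rotate a plane containing them so that $Oy=y'$, and let $O$ fix the orthogonal complement. Then $|z-Oz|\leq|y-y'|$ for all $z\in S$, so $f\leq\omega_b(|y-y'|)\,f\circ O$. Apply $K$ and evaluate at $y$.

\textbf{Step 3: a touching point.} Define $\tau\in(0,1)$ by $b=\frac{2\tau}{1-\tau^2}$. For $e\in S$ put $\xi=\tau e$, $x_1=\langle x,e\rangle$ and $\bar x=x-2x_1e$. Then
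\[
F_\xi(\bar x)-F_\xi(x)=x_1E(x),\qquad E(x):=-\int_{-1}^1\partial_eF_\xi\bigl(x-(1-\sigma)x_1e\bigr)\,d\sigma.
\]
The function $E$ is smooth, even in $x_1$, and jointly continuous in $(\tau,e,x)$. The product $x_1E$ is harmonic.

For $x\in S$ with $x_1>0$, write $y=T_\xi x$, $\bar y=T_\xi\bar x$, $J=J_\xi(x)$ and $\bar J=J_\xi(\bar x)$. We have $J^{-1}-\bar J^{-1}=2bx_1$ and $|y-\bar y|=2x_1(J\bar J)^{1/2}$. Hence $(\bar J/J)^{1/2}-(J/\bar J)^{1/2}=b|y-\bar y|$, which gives
\begin{equation}\label{dict}
(\bar J/J)^\alpha=\omega_b(|y-\bar y|),\qquad x_1E(x)=J^\alpha\bigl(\omega_b(|y-\bar y|)f(\bar y)-f(y)\bigr).
\end{equation}
As $x_1$ runs over $(0,1]$, the distance $|y-\bar y|$ takes every value in $(0,2]$. By rotation, every ordered pair of distinct points of $S$ occurs as $(y,\bar y)$ for some $e$ and $x$. So, for any $b>0$, condition \eqref{mod} says exactly that $E\geq0$ on $S$ for every $e$.

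If $E$ were positive on $S$ for every $e$, compactness would allow us to decrease $\tau$, and with it $b$. We may therefore fix $e$ and $x_0\in S$ with $\langle x_0,e\rangle\geq0$ and $E(x_0)=0$.

\textbf{Step 4: Hopf's lemma.} Let $x\in S$ with $x_1>0$. By \eqref{cov} and \eqref{flat},
\begin{equation}\label{diff}
\begin{split}
x_1(\partial_s+\alpha+1)E(x)={}&\rho(R)\bigl[F_\xi(\bar x)^pm(f(\bar y))-F_\xi(x)^pm(f(y))\bigr]\\
&+\bigl[\bar J^{\alpha+1}Kf(\bar y)-J^{\alpha+1}Kf(y)\bigr].
\end{split}
\end{equation}
By Step 2 and \eqref{dict}, the second bracket is at least $\bar J^\alpha(\bar J-J)Kf(\bar y)\geq0$. Since $F_\xi(\bar x)\geq F_\xi(x)$, Lemma \ref{shift}(b) shows that the first bracket is nonnegative whenever $f(y)>f(\bar y)$.

Because $\bar J-J=2bx_1J\bar J$, there is a constant $c>0$, independent of $x$, such that
\[
J^\alpha\bigl(f(y)-f(\bar y)\bigr)=(\bar J^\alpha-J^\alpha)f(\bar y)-x_1E(x)\geq x_1\bigl(c-E(x)\bigr).
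\]
Thus $f(y)>f(\bar y)$ and $(\partial_s+\alpha+1)E(x)\geq0$ wherever $E(x)<c$. Letting $x\to x_0$, we obtain $\partial_sE(x_0)\geq0$. Lemma \ref{hopf} now gives $E\equiv0$.

It follows that $f(y)>f(\bar y)$ for all $x\in S$ with $x_1>0$, and that both brackets in \eqref{diff} vanish. The first gives $m(f(y))=m(f(\bar y))$, so $q=p$ and $\kappa=h$. Hence $\kappa=h=1$ and $\lambda=\alpha$. The second gives $Kf(\bar y)=0$, so $V\equiv0$. Then $\psi$ is harmonic for $g_0$, so $\psi\equiv1$ and $M$ is a Euclidean ball. Its radius is $1/h=1$.

\textbf{Step 5: the remaining case.} Now $F=\alpha^{-\alpha}u$ is harmonic and $(\partial_s+\alpha)F=\alpha F^p$ on $S$. By \eqref{cov}, each $F_\zeta$ solves the same problem.

We have shown that for any nonconstant positive solution $F$, some $F_{\tau e}$ with $0<\tau<1$ is even in $x_1$. On $S$,
\[
\langle T_{\tau e}x,e\rangle-x_1=\frac{2\tau(1-x_1^2)}{1+\tau^2+2\tau x_1}>0\qquad(x\neq\pm e).
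\]
Since $\alpha(p+1)=n-1$, a change of variables gives
\[
\int_S\langle y,e\rangle F^{p+1}\,dy=\int_S\langle T_{\tau e}x,e\rangle F_{\tau e}^{p+1}\,dx>\int_Sx_1F_{\tau e}^{p+1}\,dx=0.
\]
So a positive solution with $\int_SyF^{p+1}\,dy=0$ must be constant, and then it equals $1$.

We finish with Hersch's center of mass argument \cite{Her70}. The map
\[
a\longmapsto\int_SxF_a^{p+1}\,dx=\int_ST_{-a}(y)F^{p+1}\,dy
\]
extends continuously to $\B^n$, with value $-a\int_SF^{p+1}$ for $a\in S$. By Brouwer's theorem it vanishes at some $a$ with $|a|<1$. Then $F_a\equiv1$, so $u=(\alpha J_{-a})^\alpha$. This is \eqref{bubble}.
\end{proof}

\begin{remark}
The translation is what reaches the sharp range. On $\B^n$, without it, the argument would need $u^{-p}\bigl(u^q+(\alpha-\lambda)u\bigr)$ to be nonincreasing on $(0,\infty)$. That holds only for $\lambda\leq\frac{n-2}2$.
\end{remark}

\section{Proof of Theorem \ref{Min}}\label{s4}

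\begin{proof}
Let $u_0$ be a minimizer. By density, $|u_0|$ minimizes $Q$ on $H^1(M)$, so it is harmonic and hence positive in the interior. We may therefore assume that $u_0>0$ in the interior.

The Euler--Lagrange equation is $\Delta u_0=0$ with $\partial_\nu u_0+\lambda u_0=cu_0^q$, for some $c>0$. At a boundary zero we would have $\partial_\nu u_0=0$, which Hopf's lemma excludes. Thus $c^{1/(q-1)}u_0$ is a positive solution of \eqref{main}, and Theorem \ref{Warp} applies.
\end{proof}

In \cite[Theorem 5]{Cai}, $M$ and $q$ are as in Theorem \ref{CaiWarp}, and $\lambda\leq\frac1{q-1}\frac{\rho(R)}{\rho'(R)}\leq\frac1{q-1}$. By Remark \ref{contains}, that result is a special case of Theorem \ref{Min}.

\end{document}
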